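# Which functions of a Hirschman–Widder density are Pólya frequency functions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be the density of a sum of $m$ independent exponential random variables. Belton, Guillot, Khare and Putinar proved that, for $m\ge3$ and rates outside a null set, no non-linear polynomial in $\Lambda$ is a Pólya frequency function. We allow arbitrary functions in place of polynomials, and show that the exceptional set has dimension exactly 2 for every $m$. Outside arithmetic progressions, exceptional rates must be distinct and lie on a lattice, and only finitely many functions work, up to scalars. For arithmetic progressions we determine all functions that work. For powers, each $m$ has only finitely many other exceptions, up to affine changes of the rates. Such exceptions exist for infinitely many $m$.

## 1. Introduction

An integrable function $\Lambda:\mathbb R\to[0,\infty)$, non-zero at two or more points, is a *Pólya frequency (PF) function* if $\det(\Lambda(x_i-y_j))\ge0$ for all $x_1<\dots<x_p$, $y_1<\dots<y_p$ and all $p$.

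Throughout, $m=M+1\ge2$. Given positive *rates* $\mathbf a=(a_0,\dots,a_M)$, listed in non-decreasing order, the *Hirschman–Widder density* $\Lambda_{\mathbf a}$ is the density of a sum of independent exponential variables with these rates. It is a PF function. (The parameters $\alpha_j$ of [1] are the reciprocals of the rates.)

### Known results

The strongest previous result I know of is the main theorem of Belton, Guillot, Khare and Putinar [1, Theorem 1.4]; see also the survey [3].

* For $m\ge3$ and $\mathbf a$ outside a null set, the only polynomials $p$ for which $p\circ\Lambda_{\mathbf a}$ is PF are $p(w)=cw$ with $c>0$. The null set constructed there contains every $\mathbb Q$-linearly dependent tuple, so it has dimension $m-1$.
* If $\mathbf a$ is an arithmetic progression, then $c\Lambda_{\mathbf a}^n$ is PF for all $c>0$ and all integers $n\ge1$. No other polynomial works, provided that the rates are equal or $a_1/a_0$ is irrational.

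The first statement for $m=3$ and monomials is from [2]. For $m=2$, Khare [5], completing a result of Karlin, showed that non-integer powers are not PF.

### New results

Call $\Phi:[0,\max\Lambda_{\mathbf a}]\to\mathbb R$ *admissible* for $\mathbf a$ if $\Phi\circ\Lambda_{\mathbf a}$ is PF. No regularity of $\Phi$ is assumed. A *power* is a function $cw^\nu$ with $c,\nu>0$. Arithmetic progressions may have common difference zero.

**Theorem A.**

1. If $\mathbf a$ is an arithmetic progression, the admissible functions are exactly $cw^{j/(m-1)}$ with $c>0$ and $j=1,2,\dots$.
2. Suppose that $\mathbf a$ is not an arithmetic progression.
   * (a) If a non-linear function is admissible, then the rates are distinct and every ratio $(a_j-a_0)/(a_1-a_0)$ is rational.
   * (b) If a function other than a power is admissible, then every ratio $a_j/a_0$ is rational.
   * (c) There are only finitely many admissible functions, up to positive multiples.

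In particular, infinitely many powers of $\Lambda_{\mathbf a}$ are PF if and only if $\mathbf a$ is an arithmetic progression.

The *shape* of $\mathbf a$ is its class under the maps $\mathbf a\mapsto c+d\mathbf a$ with $d>0$. We shall see that whether $\Lambda_{\mathbf a}^\nu$ is PF depends only on $\nu$ and the shape.

**Theorem B.** For each $m$ there are only finitely many pairs consisting of a shape that is not an arithmetic progression and a real $\nu>0$, $\nu\ne1$, such that $\Lambda_{\mathbf a}^\nu$ is PF.

**Theorem C.** There is no such pair for $m=3$. There is one with $\nu=2$ whenever $m=2q^2$ for an integer $q\ge2$. For example, $\Lambda_{(1,2,3,4,6,7,8,9)}^2$ is PF.

**Corollary D.** The set of rate vectors with a non-linear admissible function lies in the union of finitely many two-dimensional planes and the rays through rational points. Its Hausdorff dimension is exactly 2. The same holds if only polynomials are allowed.

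The inclusion follows from Theorems A and B. The lower bound on the dimension comes from arithmetic progressions.

Two questions are not settled here. I do not know whether the situation in Theorem A(2b) ever occurs. Also, the proof of Theorem B does not produce the finite list.

## 2. Preliminaries

For any real tuple $\mathbf a=(a_0,\dots,a_M)$, define the entire function
$$
f_{\mathbf a}(x)=x^M\int_\Delta e^{-x(t_0a_0+\dots+t_Ma_M)}\,dt, \tag{1}
$$
where $dt$ is the uniform probability measure on the simplex $\Delta=\{t_j\ge0,\ \sum t_j=1\}$. On $(0,\infty)$ this is $M!$ times the convolution of the functions $\mathbf 1_{x>0}e^{-a_jx}$. Hence
$$
\int_0^\infty f_{\mathbf a}(x)e^{-sx}\,dx=\frac{M!}{\prod_j(s+a_j)}\qquad(s>-a_0). \tag{2}
$$
For positive rates, $\Lambda_{\mathbf a}$ is a positive multiple of $\mathbf 1_{x>0}f_{\mathbf a}$. Write $D=d/dx$. We use three elementary facts.

**(F1)** By partial fractions, $f_{\mathbf a}=\sum_\gamma C_\gamma(x)e^{-\gamma x}$. Here $\gamma$ runs over the distinct rates, and $C_\gamma$ is a polynomial whose degree is one less than the multiplicity of $\gamma$. For distinct rates, $C_{a_j}=M!/\prod_{i\ne j}(a_i-a_j)$. If $0=a_0<\dots<a_M$, then
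$$
\frac{f_{\mathbf a}(x)}{f_{\mathbf a}(+\infty)}=1-\sum_{j\ge1}e^{-a_jx}\prod_{i\ne0,j}\Bigl(1-\frac{a_j}{a_i}\Bigr)^{-1}. \tag{3}
$$
For $x\ge0$ this is the distribution function of a sum of independent exponential variables with rates $a_1,\dots,a_M$.

**(F2)** The complex vector space $V_{\mathbf a}=\ker\prod_j(D+a_j)$ is translation invariant and has dimension $M+1$. For $j\le M$, the function $D^jf_{\mathbf a}$ vanishes at $0$ to order exactly $M-j$. So every non-zero element of $V_{\mathbf a}$ equals $R(D)f_{\mathbf a}$ for a unique polynomial $R$ of degree at most $M$, and it vanishes at $0$ to order $M-\deg R$. In particular, an element vanishing to order at least $M$ is a multiple of $f_{\mathbf a}$.

**(F3)** $f_{c+d\mathbf a}(x)=d^{-M}e^{-cx}f_{\mathbf a}(dx)$.

We also use Schoenberg's theorem [8], in the form given in [1, Theorem 1.2]. A PF function vanishing on $(-\infty,0)$ has Laplace transform
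$$
Ce^{-\delta s}\prod_j(1+\theta_js)^{-1},\qquad C>0,\quad\delta,\theta_j\ge0,\quad0<\sum_j\theta_j<\infty .
$$
It vanishes on $(-\infty,\delta)$ and is positive and continuous on $(\delta,\infty)$. It is smooth on $\mathbb R$ if infinitely many $\theta_j$ are non-zero.

**Lemma 1.** If $\Phi$ is admissible, then $\Phi\circ\Lambda_{\mathbf a}$ is a positive multiple of $\Lambda_{\mathbf b}$ for some $\mathbf b=(b_0,\dots,b_K)$ with $K\ge1$.

*Proof.* Put $T=\Phi\circ\Lambda_{\mathbf a}$. Integrability gives $\Phi(0)=0$, so Schoenberg's theorem applies to $T$. Say $\theta_1>0$. Then $T$ is the convolution of an exponential density with a non-zero positive measure on $[0,\infty)$. Thus $T(x)\ge ce^{-x/\theta_1}$ for large $x$, with $c>0$.

For large $x$ we have $\Lambda_{\mathbf a}(x)\le e^{-a_0x/2}$, and $\Lambda_{\mathbf a}$ takes all small positive values there. Hence $\Phi(w)\ge cw^\kappa$ for small $w>0$, with some $\kappa>0$. It follows that $T(x)\ge c'x^{M\kappa}$ for small $x>0$, with $c'>0$.

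So $\delta=0$ and $T$ is not smooth at $0$. Only finitely many $\theta_j$ are therefore non-zero. Finally, $T(+\infty)=0$ gives $\Phi(0^+)=0$, so $T(0^+)=0$. Thus at least two $\theta_j$ are non-zero. ∎

Given an admissible $\Phi$, write $f=f_{\mathbf a}$ and $g=f_{\mathbf b}$. Rescale the argument and value of $\Phi$ so that $g=\Phi(f)$ on $(0,\infty)$.

The function $f^{1/M}=x+\cdots$ is analytic and invertible near $0$. So there is a convergent power series $H(w)=w^K+\cdots$ with $\Phi(w^M)=H(w)$ for small $w>0$. Therefore
$$
g=H(f^{1/M})\quad\text{both for small }x>0\text{ and for large }x. \tag{4}
$$

Lemma 1 also shows that $\Lambda_{\mathbf a}^\nu$ is PF exactly when $f_{\mathbf a}^\nu=f_{\mathbf b}$ on $(0,\infty)$ for some real tuple $\mathbf b$. In that case $\nu=K/M$ and $f_{\mathbf a}^K=f_{\mathbf b}^M$ on $\mathbb C$. Letting $x\to\pm\infty$ gives $b_0=\nu a_0$ and $b_K=\nu a_M$. By (F3), the existence of $\mathbf b$ depends only on $\nu$ and the shape of $\mathbf a$.

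## 3. The rates lie on a lattice

Let $\mathcal R$ be the ring of finite sums $\sum C_\gamma(x)e^{-\gamma x}$ with $\gamma\in\mathbb R$ and $C_\gamma\in\mathbb C[x]$. In this section $\partial$ denotes any one of the derivations
$$
\partial_*(Ce^{-\gamma x})=C'e^{-\gamma x},\qquad
\partial_\lambda(Ce^{-\gamma x})=\lambda(\gamma)\,Ce^{-\gamma x},
$$
where $\lambda:\mathbb R\to\mathbb Q$ is $\mathbb Q$-linear. Each commutes with $D$ and preserves every space $V_{\mathbf a}$.

We first obtain an identity from the behaviour at $+\infty$, and then examine it at $0$.

**Lemma 2.** If $\Phi$ is admissible, then $f'\,\partial g=g'\,\partial f$.

*Proof.* Let $\mathcal K$ be the field of convergent Laurent series in $x^{-1/M}$ with finite principal part, viewed as germs at $+\infty$. Let $\mathcal S$ be the ring of formal sums $\sum C_\gamma e^{-\gamma x}$ with $C_\gamma\in\mathcal K$, having finitely many exponents $\gamma$ below any bound. Both $D$ and $\partial$ extend termwise to derivations of $\mathcal S$.

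Write $f=C(x)e^{-a_0x}(1+\varepsilon)$, where $\varepsilon\in\mathcal S$ is a finite sum with positive exponents. The binomial series gives $\phi\in\mathcal S$ with $\phi^M=f$. Its least exponent is $a_0/M>0$, so $H(\phi)\in\mathcal S$ is defined. By (4), $H(\phi)$ is an asymptotic expansion of $g$ at $+\infty$.

Such expansions are unique, because each non-zero element of $\mathcal K$ is asymptotic to a non-zero multiple of a power of $x$. Hence $g=H(\phi)$ in $\mathcal S$. Both sides of the claimed identity now equal $M\phi^{M-1}H'(\phi)\,D\phi\,\partial\phi$. ∎

The next lemma concerns the Gould–Hopper polynomials [4].

**Lemma 3.** Fix $r\ge2$. For every $N\ge r$, the polynomial
$$
P_N(w)=\sum_{0\le l\le N/r}\frac{N!}{l!\,(N-rl)!}\,w^l
$$
has a simple zero.

*Proof.* Put $Q_N(x)=e^{-D^r}x^N=x^NP_N(-x^{-r})$. Then
$$
Q_{N+1}'=(N+1)Q_N,\qquad Q_{N+1}=xQ_N-rQ_N^{(r-1)}.
$$
We show by induction that $Q_N$ has a zero $x_N>0$ such that $Q_N^{(j)}>0$ on $[x_N,\infty)$ for $1\le j\le N$. This holds for $Q_r=x^r-r!$.

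If it holds for $N$, the second identity gives $Q_{N+1}(x_N)<0$. So $Q_{N+1}$ has a zero $x_{N+1}>x_N$. The first identity gives the required positivity of its derivatives.

Thus $-x_N^{-r}$ is a simple zero of $P_N$. ∎

**Proposition 4.** If a non-linear $\Phi$ is admissible, then $\partial f\in\operatorname{span}(f,f')$.

*Proof.* By (F2), $\partial f=R(D)f$ and $\partial g=S(D)g$ with $\deg R\le M$ and $\deg S\le K$. Suppose that $r=\deg R\ge2$. Comparing orders at $0$ in Lemma 2 gives $\deg S=r$. Let $\rho$ and $\sigma$ be the leading coefficients of $R$ and $S$.

*Step 1: a deformation of (4).* The map $e^{z\partial}$ sends $C(x)e^{-\gamma x}$ to $C(x+z)e^{-\gamma x}$ or to $e^{z\lambda(\gamma)}C(x)e^{-\gamma x}$. It is a ring automorphism of $\mathcal R$ commuting with $D$. Applying it to Lemma 2 shows that the entire functions $e^{z\partial}f$ and $e^{z\partial}g$ of $(x,z)$ have identically vanishing Jacobian.

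Substitute $z=x^rw$ and call the results $\tilde f$ and $\tilde g$. Their Jacobian also vanishes. Since $\partial^lf=R(D)^lf$,
$$
\tilde f(x,w)=\sum_{l\ge0}\frac{w^l}{l!}\,x^{rl}R(D)^lf(x).
$$
The $l$th term is $O(x^{rl})$, so the coefficient of each power of $x$ is a polynomial in $w$. If $rl\le M$, then
$$
x^{rl}R(D)^lf=\rho^l\frac{M!}{(M-rl)!}x^M+O(x^{M+1}).
$$
The same statements hold for $g$. Hence
$$
\tilde f=x^M\bigl(P_M(\rho w)+O(x)\bigr),\qquad
\tilde g=x^K\bigl(P_K(\sigma w)+O(x)\bigr).
$$
Near $(0,0)$, the functions $\phi=x(\tilde f/x^M)^{1/M}$ and $w$ are holomorphic coordinates. The vanishing Jacobian says that $\tilde g$ depends only on $\phi$. Setting $w=0$ and using (4), we get
$$
\tilde g=H(\phi). \tag{5}
$$

*Step 2: $K=M$.* The coefficient of $x^K$ in (5) gives
$$
P_K(\sigma w)^M=P_M(\rho w)^K.
$$
We have $r\le\min(M,K)$, so Lemma 3 applies to both polynomials. A simple zero of $P_M$ shows that $M\mid K$. A simple zero of $P_K$ shows that $K\mid M$.

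*Step 3: the contradiction.* Since $\Phi$ is non-linear, $g\ne f$. Thus $H(w)=w^M+\eta w^{M+j}+\cdots$ with $\eta\ne0$ and $j\ge1$. By (5), the coefficient of $x^{M+j}$ in $\tilde g-\tilde f$ is $\eta P_M(\rho w)^{1+j/M}$. This must be a polynomial, so $M\mid j$ by Lemma 3.

By (4), it follows that $g-f=O(f^2)$ both at $0$ and at $+\infty$.

Put $A(s)=\prod(s+a_i)$ and $B(s)=\prod(s+b_i)$. The Laplace transform of $g-f$ is
$$
M!\Bigl(\frac1B-\frac1A\Bigr)=M!\,\frac{A-B}{AB}.
$$
By the estimate at $0$, it is $O(s^{-2M-1})$ as $s\to+\infty$. So $\deg(A-B)\le1$.

By the estimate at $+\infty$, it is holomorphic at $s=-a_0$. This forces $B(-a_0)=0$, and then $A-B$ must vanish at $-a_0$ to order at least two. So $A=B$, contradicting $g\ne f$. ∎

**Corollary 5.** Let $\Phi$ be admissible and non-linear.

1. If all rates are equal, then $\Phi$ is a power.
2. Otherwise $\mathbf a$ and $\mathbf b$ each have distinct entries, and every $(a_j-a_0)/(a_1-a_0)$ is rational. If $\Phi$ is not a power, then every $a_j/a_0$ is rational.

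*Proof.* Write $\partial f=uf+vf'$, where the constants $u,v$ depend on $\partial$.

First, *if $u\ne0$ for some $\partial$, then $\Phi$ is a power.* Indeed, Lemma 2 gives $\partial g-vg'=ug'f/f'$. The left side lies in $V_{\mathbf b}$, and the right side vanishes to order $K$ at $0$. By (F2), $g'f/f'$ is a multiple of $g$. Hence $g$ is a power of $f$.

If all rates are equal, then $f=x^Me^{-a_0x}$ and $\partial_*f=a_0f+f'$. This proves (1).

Otherwise take $\partial=\partial_*$ and compare leading coefficients of the polynomials in (F1). This gives $u=v\gamma$ for every rate $\gamma$, so $u=v=0$. Thus $\partial_*f=0$, and $\partial_*g=0$ by Lemma 2. By (F1), neither tuple has a repeated entry.

Now take $\partial=\partial_\lambda$ with $\lambda(a_1-a_0)=1$. Then $\lambda(a_j)=u-va_j$, so $-v=1/(a_1-a_0)$ and
$$
\frac{a_j-a_0}{a_1-a_0}=\lambda(a_j-a_0)\in\mathbb Q .
$$
If $\Phi$ is not a power, then $u=0$, so $a_j/(a_1-a_0)=\lambda(a_j)\in\mathbb Q$ for all $j$. ∎

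This proves parts (2a) and (2b) of Theorem A.

## 4. Integer rates, and the rest of Theorem A

### 4.1 A common inner polynomial

In §§4.1–4.2, the rates are distinct positive integers divisible by $M$, and $\Phi$ is admissible. Put $t=e^{-x}$.

Near $t=0$, the function $f^{1/M}$ is a convergent power series in $t$. By (4), so is $g$. By (F1), the $b_j$ are therefore distinct integers, and we may regard $f$ and $g$ as elements of $\mathbb Q[t]$.

The polynomial form of Lüroth's theorem [7, Chapter 1] states that a subfield of $\mathbb Q(t)$ containing a non-constant polynomial is generated over $\mathbb Q$ by a polynomial. So $\mathbb Q(f,g)=\mathbb Q(h)$ for a unique monic $h\in\mathbb Q[t]$ with $h(0)=0$, and $f,g\in\mathbb Q[h]$. There are only finitely many fields between $\mathbb Q(f)$ and $\mathbb Q(t)$. Hence, *for fixed $\mathbf a$, only finitely many $h$ occur.*

We claim that $h(1)=0$. For each small $w>0$ there are $t_1,t_2\in(0,1)$, near $0$ and $1$ respectively, with $f(t_1)=f(t_2)=w$. Then $g(t_1)=g(t_2)$ as well. Since $h\in\mathbb Q(f,g)$, we get $h(t_1)=h(t_2)$ for all but finitely many $w$. Letting $w\to0$ proves the claim.

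Let $d=\deg h$, and let $\mu\ge1$ be the order of the zero of $h$ at $1$. Write $g=p(h)$, where $p$ has degree $n$ and a zero of order $k\ge1$ at $0$. Then $K=k\mu$.

Define the reversed polynomials
$$
F(y)=y^dh(1/y),\qquad G(y)=\text{const}\cdot y^{nd}g(1/y),\qquad F(0)=G(0)=1,
$$
and denote their coefficients by $F_j$ and $G_j$. Put $L=\deg F$, so $L<d$. We have
$$
G=\sum_{i=0}^{n-k}\rho_i\,y^{id}F^{n-i},\qquad\rho_0=1,\quad\rho_{n-k}\ne0.
$$
Consequently
$$
G\equiv F^n\pmod{y^d},\qquad F^k\mid G,\qquad nL\le\deg G\le nd. \tag{6}
$$
Let $\mathcal B$ be the set of positive exponents occurring in $G$. It has $K$ elements, and $G$ vanishes to order $K$ at $1$. By (F2) and (3),
$$
G_\beta=-\prod_{\beta'\in\mathcal B\setminus\{\beta\}}(1-\beta/\beta')^{-1}\qquad(\beta\in\mathcal B). \tag{7}
$$

Let $\kappa$ be the greatest common divisor of the exponents occurring in $F$. If $\zeta^\kappa=1$, then $G(\zeta y)$ is divisible by $F(y)^k$, so it vanishes to order at least $K$ at $1$. By (F2), $G(\zeta y)=G(y)$. Thus
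$$
\mathcal B\subset\kappa\mathbb Z. \tag{8}
$$
Also $(1-y^\kappa)^\mu$ divides $F$. So either $F=(1-y^\kappa)^\mu$, or $L\ge\kappa(\mu+1)$.

### 4.2 The two cases

**Lemma 6.** If $F=(1-y^\kappa)^\mu$, then $\Phi$ is a power and $\mathbf a$ is an arithmetic progression.

*Proof.* By (6), (7) and (8),
$$
n\mu=|G_\kappa|\le\prod_{j=2}^{k\mu}\frac j{j-1}=k\mu .
$$
So $n=k$, and $g$ is a multiple of $h^n$. The derivation of (6)–(8) applies equally to $f$, which is also a polynomial in $h$. So $f$ too is a multiple of a power of $h=t^{d-L}(t^\kappa-1)^\mu$. ∎

**Lemma 7.** If $L\ge\kappa(\mu+1)$, then $n$ is bounded in terms of $h$.

*Proof.* Suppose that $n$ can be arbitrarily large for a fixed $h$. All implied constants below depend only on $h$. We show that $\mathcal B/\kappa$ omits few small integers, whereas primes force it to omit more.

*Step 1: $F_\kappa\ne0$.* Let $\delta$ be the least positive exponent in $F$. If $\delta\ne\kappa$, let $\alpha$ be the least exponent in $F$ not divisible by $\delta$. Then $\delta<\alpha<d$, and (6) gives $G_\delta=nF_\delta$ and $G_\alpha=nF_\alpha$. Put
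$$
\Pi(s)=\prod_{\beta\in\mathcal B,\ \beta>\alpha}(1-s/\beta)^{-1}.
$$
There are only finitely many possibilities for $\mathcal B\cap[1,\alpha]$. So (7) gives $\Pi(\delta)\asymp n$ and $\Pi(\alpha)\asymp n$.

But $\log\Pi$ is convex on $[0,\alpha]$ and vanishes at $0$. Hence $\Pi(\alpha)\ge\Pi(\delta)^{\alpha/\delta}$, which is impossible for large $n$.

*Step 2: few small integers are omitted.* Let $\mathcal B'=\mathcal B/\kappa$, and let $\mathcal O$ be its complement in the positive integers. Since $2\kappa\le L<d$,
$$
G_\kappa=nF_\kappa,\qquad G_{2\kappa}=\tbinom n2F_\kappa^2+nF_{2\kappa}.
$$
So $1,2\in\mathcal B'$ for large $n$. Using (7) and $\prod_{j\ge3}(1-(j-1)^{-2})=\frac12$, we obtain
$$
1+O(1/n)=\frac{2G_{2\kappa}}{G_\kappa^2}
=\frac12\prod_{j\in\mathcal B',\,j\ge3}\frac{(j-1)^2}{j(j-2)}
=\prod_{j\in\mathcal O}\Bigl(1-\frac1{(j-1)^2}\Bigr).
$$
Thus $\sum_{j\in\mathcal O}j^{-2}=O(1/n)$, and so
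$$
\#(\mathcal O\cap[1,X])=O(X^2/n). \tag{9}
$$

*Step 3: for large $n$, the $b_j$ are distinct modulo every prime $\ell>n\mu$.* Write
$$
\frac{g}{K!}=\sum_j\frac{t^{b_j}}{\prod_{i\ne j}(b_i-b_j)}=\sum_{j=k}^nr_jh^j. \tag{10}
$$
The coefficient of $(t-1)^i$ in this polynomial is, up to sign, the divided difference of $s\mapsto\binom si$ at $b_0,\dots,b_K$. Divided differences of monomials at integers are integers. So this coefficient is $\ell$-integral when $i<\ell$.

For large $n$, the coefficients of $h$ are $\ell$-integral and its first non-zero Taylor coefficient at $1$ is an $\ell$-adic unit. Compare the coefficients of $(t-1)^{j\mu}$ in (10) successively for $j=k,\dots,n$. This shows that every $r_j$ is $\ell$-integral.

Hence all coefficients of the polynomial (10) are $\ell$-integral. So $\ell$ divides no difference $b_i-b_j$ with $i\ne j$.

*Step 4: counting primes.* Let $Y=\max\mathcal B'$. By (6), $n(\mu+1)\le Y\le nd$. Put $X=n/\log^2n$.

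Every prime $\ell\in[Y-X,Y)$ exceeds $n\mu$. Since $\mathcal B=\{b_K-b_j:j<K\}$, Step 3 gives $Y-\ell\in\mathcal O\cap[1,X]$.

The prime number theorem, in the form $\pi(Y)=\operatorname{li}(Y)+O(Y/\log^4Y)$, shows that the number of these primes is asymptotic to $n/\log^3n$. But (9) bounds it by $O(n/\log^4n)$. This is a contradiction. ∎

### 4.3 Proof of Theorem A(2c)

We may assume that a non-linear function is admissible. By Corollary 5, the shape of $\mathbf a$ then contains a tuple of distinct positive integers divisible by $M$.

If all $a_j/a_0$ are rational, we pass to such a tuple by rescaling $x$. Otherwise only powers are admissible, and their admissibility depends only on the shape. In both cases it suffices to treat the setting of §4.1.

Only finitely many $h$ occur. Since $\mathbf a$ is not an arithmetic progression, Lemmas 6 and 7 bound $\deg g=nd$. So there are finitely many possible $\mathbf b$. Each determines $\Phi$ up to a positive multiple. ∎

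### 4.4 Proof of Theorem A(1)

We have $f_{(u,u+\delta)}=e^{-ux}(1-e^{-\delta x})/\delta$, read as $xe^{-ux}$ when $\delta=0$. By (F2), its $j$th power is $f_{(ju,\,ju+\delta,\,\dots,\,ju+j\delta)}$.

For an arithmetic progression this gives $f_{\mathbf a}=f_{(a_0/M,\,a_M/M)}^M$. It follows that the listed powers are admissible, and that it suffices to prove the converse for $M=1$.

So let $M=1$. An admissible power has exponent $K$, a positive integer. Suppose that $\Phi$ is admissible and is not a power. By Corollary 5 we may rescale so that the rates are coprime integers $u<v$. Then $f=(t^u-t^v)/(v-u)$, and §4.1 gives $f=p_1(h)$ for a polynomial $p_1$.

The non-zero critical points of $f$ are the solutions of $t^{v-u}=u/v$. They are simple. Their critical values $t^u/v$ are non-zero, and they are distinct because $\gcd(u,v-u)=1$. Thus, for any constant $c'$, the polynomial $f-c'$ has at most one multiple root, and that root is double unless it is $0$.

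Suppose that $\deg p_1\ge2$, and choose $c\in\mathbb C$ with $p_1'(c)=0$. Then $(h-c)^2$ divides $f-p_1(c)$. So $h-c$ is either linear or equal to $t^d$. Both possibilities contradict $h(0)=h(1)$.

Hence $h$ is a multiple of $f$, and $F=1-y^{v-u}$. By Lemma 6, $\Phi$ is a power, a contradiction. ∎

## 5. Proof of Theorem B

Fix $M\ge2$. Consider solutions of $f_{\mathbf a}^\nu=f_{\mathbf b}$ with $\nu=K/M\ne1$, where $\mathbf a$ is not an arithmetic progression. By Corollary 5, both tuples have distinct entries. Translate so that $a_0=b_0=0$.

**Fixed $K$.** By (1), the Taylor coefficients of $f_{\mathbf a}$ are polynomials in $\mathbf a$. So $f_{\mathbf a}^K=f_{\mathbf b}^M$ defines a real algebraic set of pairs $(\mathbf a,\mathbf b)$. By the Tarski–Seidenberg theorem, the tuples $0=a_0<a_1=1<a_2<\dots<a_M$ that occur form a semialgebraic set. By Corollary 5 all its points are rational. A countable semialgebraic set is finite.

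It remains to exclude a sequence of solutions with $\nu\to\infty$. All limits below are along such a sequence, and we pass to subsequences freely. We show that the shape is constant along a subsequence, which contradicts Theorem A(2c).

**Step 1: $b_{j+1}-b_j\le a_M$.** This is a standard argument for powers of sparse polynomials. Write $f=\sum c_ie^{-a_ix}$ and $g=\sum d_je^{-b_jx}$. The identity $fg'=\nu f'g$ reads
$$
\sum_{i,j}c_id_j(b_j-\nu a_i)e^{-(a_i+b_j)x}=0 .
$$
For $j<K$ the term indexed by $(M,j)$ is non-zero, because $b_j<b_K=\nu a_M$. So some other term has the same exponent. This gives an entry of $\mathbf b$ in $(b_j,b_j+a_M]$.

**Step 2: $a_M/a_1$ is bounded.** Suppose not, and normalize so that $a_M=1$. We may assume that $\mathbf a\to\mathbf a^*$, where $0$ has multiplicity $q+1\ge2$ in $\mathbf a^*$.

The measures $\nu^{-1}\sum_j\delta_{b_j/\nu}$ on $[0,1]$ have bounded mass. We may assume that they converge weakly to a measure $\omega$. By Step 1, $\omega$ dominates Lebesgue measure on $[0,1]$.

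For $u>0$, formula (2) gives
$$
\int_0^\infty\bigl(f_{\mathbf a}(x)e^{-ux}\bigr)^\nu dx=\frac{K!}{\prod_j(\nu u+b_j)} .
$$
By (1), the functions $f_{\mathbf a}(x)e^{-ux}$ are bounded by $x^Me^{-ux}$ and converge uniformly on $[0,\infty)$. Taking $\nu$th roots and using Stirling's formula, we obtain
$$
\log\max_{x>0}\bigl(f_{\mathbf a^*}(x)e^{-ux}\bigr)=M\log M-M-\int\log(u+s)\,d\omega(s). \tag{11}
$$

By (F1), $f_{\mathbf a^*}(x)=cx^q(1+O(1/x))$ as $x\to\infty$, with $c>0$. As $u\to0$, the maximum in (11) is therefore attained at $x\asymp1/u$, and the left side is $-q\log u+c'+O(u)$. Comparing (11) at $u$ and at $2u$ gives
$$
\int\log\frac{2u+s}{u+s}\,d\omega(s)=q\log2+O(u).
$$
Dominated convergence shows that $\omega(\{0\})=q$. Removing this atom, we get
$$
\int_0^1\log\frac{2u+s}{u+s}\,ds=O(u).
$$
This is false, since the integral is asymptotic to $u\log(1/u)$.

From now on normalize so that $a_1=1$. Then $a_M\le C$ for a constant $C$.

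**Step 3: $b_j\to j$ for each fixed $j$.** Let $U=f/f(+\infty)$. By (3), $U$ is the distribution function of a sum of exponential variables with rates $a_1,\dots,a_M$. Likewise $U^\nu$ is the distribution function of a sum $Z$ of exponential variables with rates $b_1,\dots,b_K$. The expansion at $+\infty$ gives $b_1=1$.

The function $e^xU'(x)$ is a positive multiple of $f_{(0,a_2-1,\dots,a_M-1)}$. On $(0,\infty)$ it is non-decreasing by (F1), and its quotient by $x^{M-1}$ is non-increasing by (1). Integrating the resulting bounds for $U'$ gives
$$
e^{-\tau}\le\frac{1-U(x+\tau)}{1-U(x)}\le e^{-\tau}(1+\tau/x)^{M-1}\qquad(x>0,\ \tau\ge0).
$$
Choose $x_\nu$ with $1-U(x_\nu)=1/\nu$. Since $1-U(x)\ge e^{-x}$, we have $x_\nu\ge\log\nu$. Hence $U(x_\nu+\tau)^\nu\to\exp(-e^{-\tau})$ for every real $\tau$.

Thus $Z-x_\nu$ converges in law to the Gumbel distribution, whose characteristic function is $\Gamma(1-\mathrm i\tau)$. So, for $s$ on the imaginary axis,
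$$
\Psi_\nu(s):=e^{sx_\nu}\prod_{j\ge1}(1-s/b_j)\longrightarrow\frac1{\Gamma(1-s)}. \tag{12}
$$

We extend (12) to $\mathbb C$ by the classical compactness argument for the Laguerre–Pólya class. The numbers $|\Psi_\nu(\mathrm i)|^2=\prod_{j\ge1}(1+b_j^{-2})$ are bounded, so the variances $\sum_{j\ge1}b_j^{-2}$ are bounded. By tightness and Chebyshev's inequality, so are the means $\sum_{j\ge1}b_j^{-1}-x_\nu$. The inequality $|(1-z)e^z|\le e^{|z|^2/2}$ now shows that the $\Psi_\nu$ are locally bounded. By Vitali's theorem, (12) holds locally uniformly on $\mathbb C$.

Hurwitz's theorem gives $b_j\to j$. Moreover, by (3),
$$
U(x_\nu+x)^\nu=1+\sum_{j\ge1}\gamma_je^{-b_jx},\qquad
\gamma_j=\frac1{b_j\Psi_\nu'(b_j)}\longrightarrow\frac{(-1)^j}{j!}. \tag{13}
$$

**Step 4: for each fixed $J$, eventually $b_J=J$.** Otherwise, pass to a subsequence on which $b_J\ne J$. Choose real $\eta=\eta_\nu$ with $e^{-\mathrm i\eta(b_J-J)}=-1$. By a diagonal argument we may assume that $e^{-\mathrm i\eta b_j}\to\chi_j$ for every $j$. Since $b_1=1$,
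$$
\chi_J=-\chi_1^J. \tag{14}
$$
Put $W(y)=1+\sum_{j\ge1}\chi_j(-y)^j/j!$.

For large $x$, (13) gives the following identity of absolutely convergent series of exponentials:
$$
\nu\bigl(U(x_\nu+\mathrm i\eta+x)-1\bigr)=\sum_{l\ge1}\nu\binom{1/\nu}{l}\Bigl(\sum_{j\ge1}\gamma_je^{-\mathrm i\eta b_j}e^{-b_jx}\Bigr)^l .
$$
Fix a positive integer $N$. On each side, add the coefficients of all $e^{-\beta x}$ with $|\beta-N|<\frac12$.

On the right, the contributing products are eventually those with $j_1+\dots+j_l=N$. Since $\nu\binom{1/\nu}l\to(-1)^{l-1}/l$, the sum tends to the coefficient of $y^N$ in $\log W$. On the left, the sum is zero when $N>C+1$.

So $\log W$ is a polynomial. Since $|W(y)|\le e^{|y|}$, it is linear, and $W(y)=e^{-\chi_1y}$. This gives $\chi_J=\chi_1^J$, contradicting (14).

**Conclusion.** By Step 4, eventually every $b_j\le C$ is an integer. Expanding $U=(U^\nu)^{1/\nu}$ by the binomial series shows that each $a_i$ is a sum of such $b_j$. So the $a_i$ are integers in $[0,C]$, and $\mathbf a$ is constant along a subsequence. This is the required contradiction. ∎

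## 6. Proof of Theorem C

### Three rates

Suppose that $m=3$, that $\mathbf a$ is not an arithmetic progression, and that $f^\nu=f_{\mathbf b}$ with $\nu\ne1$. By Corollary 5 we may take $\mathbf a=(0,u,v)$, with $u<v$ coprime integers and $v\ge3$.

As a polynomial in $t$, the function $f$ has degree $v$, non-zero constant term, and a zero of order exactly two at $1$. So it has another zero $t_0=e^{-z}\ne1$.

This zero is simple. Otherwise (F2) would make $f(x+z)$ a multiple of $f(x)$, giving $t_0^u=t_0^v=1$ and so $t_0=1$. Since $f^K=f_{\mathbf b}^2$, it follows that $\nu=K/2$ is an integer, and $\nu\ge2$.

Let $n\in\{1,\nu\}$. Then $f^n$ is a function of the form (1) with $2n+1$ rates, and $f(x+z)^n$ vanishes to order $n$ at $x=0$. By (F2), $f(x+z)^n=S(D)f(x)^n$ with $\deg S=n$. Translating again gives $f(x+2z)^n=S(D)^2f(x)^n$.

Let $\sigma$ be the leading coefficient of $S$. The lowest-order terms at $x=0$ in these two identities give
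$$
f'(z)^n=\sigma\,\frac{(2n)!}{n!},\qquad f(2z)^n=\sigma^2\,(2n)!.
$$
Therefore
$$
\Bigl(\frac{f'(z)^2}{f(2z)}\Bigr)^n=\binom{2n}n .
$$
Taking $n=1$ and $n=\nu$ yields $2^\nu=\binom{2\nu}{\nu}$, which is false for $\nu\ge2$.

### Exceptions that are not arithmetic progressions

The examples come from the classical integer zeros of Krawtchouk polynomials of small degree; see [6]. Direct expansion gives
$$
(1-t)^{N-1}(1+t)=\sum_{j=0}^N(-1)^j\binom Nj\frac{N-2j}{N}\,t^j,
$$
$$
(1-t)^{N-2}(1+t)^2=\sum_{j=0}^N(-1)^j\binom Nj\frac{(N-2j)^2-N}{N(N-1)}\,t^j .
$$

Let $m=2q^2$ with $q\ge2$, and put $E(t)=t(1-t)^{m-1}(1+t)$. By the first formula with $N=m$, the polynomial $E$ has exactly $m$ non-zero terms. It vanishes to order $m-1$ at $1$ and is positive on $(0,1)$. By (F2), $E(e^{-x})$ is a positive multiple of $f_{\mathbf a}$, where
$$
\mathbf a=\{1,2,\dots,m+1\}\setminus\{q^2+1\}.
$$
This is not an arithmetic progression.

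In the second formula take $N=2m=4q^2$. The coefficients vanish exactly at $j=2q^2\pm q$. So $E^2$ has exactly $2m-1$ non-zero terms, and it vanishes to order $2m-2$ at $1$. By (F2), $\Lambda_{\mathbf a}^2$ is a positive multiple of the PF function $\Lambda_{\mathbf b}$, where
$$
\mathbf b=\{2,3,\dots,2m+2\}\setminus\{m+2-q,\ m+2+q\}.
$$
The case $q=2$ is the example in the statement. ∎
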